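# Local effectivity at ten and eleven points of $\mathbb P^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ten and eleven are the smallest numbers of very general points in $\mathbb P^3$ whose Waldschmidt constants are expected to be irrational, namely $\sqrt[3]{10}$ and $\sqrt[3]{11}$. We prove the lower bounds $15/7$ and $110-44\sqrt6$, which miss these values by less than $0.54\%$ and $0.07\%$. We also show that the Seshadri constant of eleven very general points is at least $\sqrt6-2$, within $0.035\%$ of its largest possible value. The expected equalities are not proved.

**Keywords** Iarrobino conjecture · Waldschmidt constants · Seshadri constants

**Mathematics Subject Classification** 14C20 · 14H60 · 14M25

## 1. Introduction

Let $Z\subset\mathbb P^N$ be a set of $r$ very general points. On the blow up of $Z$, we write $H$ for the pull back of a hyperplane and $E$ for the sum of the exceptional divisors.

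**Definition 1.1** (Seshadri constant). We put
$$\varepsilon(\mathbb P^N;r)=\sup\{t:\ H-tE \text{ is nef}\}.$$

**Definition 1.2** (Waldschmidt constant). We denote by $\widehat\alpha(\mathbb P^N;r)$ the infimum of the ratios $d/m$ for which there is a hypersurface of degree $d$ with multiplicity at least $m$ at every point of $Z$.

Intersecting an effective divisor with $(H-\varepsilon E)^{N-1}$ on the one hand, and counting conditions on the other, gives
$$r\cdot\varepsilon(\mathbb P^N;r)^{N-1}\ \le\ \widehat\alpha(\mathbb P^N;r)\ \le\ \sqrt[N]{r}. \tag{1}$$
Nine points of $\mathbb P^3$ lie on a quadric, so the last inequality is strict for $N=3$, $r=9$. Iarrobino's generalization [Iar97] of Nagata's conjecture predicts that no exception follows.

**Conjecture 1.3** (Iarrobino, $N=3$). *For $r\ge10$ one has $\widehat\alpha(\mathbb P^3;r)=\sqrt[3]r$.*

Dumnicki, Szemberg and Szpond [DSS18] bounded Waldschmidt constants recursively by distributing the points among hyperplanes. They applied these bounds to Demailly's conjecture, which has since been proved in general by Hà and Sivakumar [HS26]. The equality $\widehat\alpha(\mathbb P^N;r)=\sqrt[N]r$ holds when $r$ is an $N$-th power, see [Eva05]. It was recently proved by OpenAI for $N=2$, $r\ge10$, and for large $r$ in every dimension [OAI26a, OAI26b]. Ito's account [Ito26] gives the explicit threshold $r\ge3^N$.

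This note concerns the first two cases of Conjecture 1.3.

**Theorem 1.4.** *We have*
$$\widehat\alpha(\mathbb P^3;10)\ge\frac{15}7,\qquad \varepsilon(\mathbb P^3;11)\ge\sqrt6-2,\qquad \widehat\alpha(\mathbb P^3;11)\ge110-44\sqrt6 .$$

The theorem falls short of the conjecture in both cases. It narrows the possible values but does not determine them.

Both proofs specialize the points towards an intersection of two quadrics. For eleven points this curve is nodal. Varying a valuation at a node goes back to [CFKLRS17], and its combination with compressions of polytopes is due to OpenAI. We use that method in the form given in [Ito26], applied to a space curve, so that a single parameter controls two directions at once. For ten points the curve is smooth and we use a stable bundle of rank three. This is modelled on the use of elliptic ruled surfaces for ten points in the plane, as in [Pet14].

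**Convention and notation.** The ground field is $\mathbb C$. We write $\Delta(a_1,a_2,a_3)$ for the convex hull of $0,a_1e_1,a_2e_2,a_3e_3$.

## 2. Lowering a vertex of a tetrahedron

For a convex body $P\subset\mathbb R^3$, let $s_k$ be the largest order of jets separated at $r$ general points of the torus by the span of the monomials with exponents in $kP$. Following Ito, we put $\varepsilon(P;r)=\sup_k s_k/k$. The *compression* of $P$ along a coordinate axis is obtained by sliding each chord parallel to this axis until its lower end lies on the complementary coordinate plane.

We need the following facts from [Ito13] and [Ito26, §§1–4].

**Proposition 2.1.**

1. *The number $\varepsilon(P;r)$ is monotone under inclusion and invariant under translations and $GL_3(\mathbb Z)$.*
2. *Let $L$ be an ample line bundle on a smooth projective threefold $X$. Let $\nu$ be the valuation given by formal parameters at a point and a monomial order. Assume that $\nu(\mathbb C(X)^*)=\mathbb Z^3$ and that the Newton–Okounkov body $\Delta_\nu(L)$ is bounded. Then the Seshadri constant of $L$ at $r$ very general points is at least $\varepsilon(\Delta_\nu(L);r)$.*
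3. *Compression does not increase $\varepsilon(P;r)$.*
4. *For $w>0$ one has $\varepsilon(\Delta(rw,w,w);r)=w$.*

In the situation of part 2, the body $\Delta_\nu(L)$ has volume $L^3/6$, see [KK12, LM09].

We use coordinates $(t,y_1,y_2)$ on $\mathbb R^3$. For $p<q$ and $f_1,f_2>0$, let $T(p,q;\,c_1,f_1;\,c_2,f_2)$ be the tetrahedron with vertices
$$(p,0,0),\quad(q,0,0),\quad(c_1,f_1,0),\quad(c_2,0,f_2).$$

**Lemma 2.2.** *Let $k$ be an integer such that $p':=c_1-kf_1\le p$. Then*
$$\varepsilon\big(T(p,q;\,c_1,f_1;\,c_2,f_2);r\big)\ \ge\ \varepsilon\Big(T\Big(p',q;\ p,\ f_1\frac{q-p}{q-p'};\ c_2,f_2\Big);r\Big).$$
*The same holds with the last two vertices interchanged.*

*Proof.* The unimodular map $t\mapsto t-ky_1$ moves the third vertex to $(p',f_1,0)$ and fixes the others. Consider the resulting face in the plane $y_2=0$. The length of its chords parallel to the $y_1$-axis is a linear function of $t$ on each of $[p',p]$ and $[p,q]$. The longest chord lies over $t=p$ and has length
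$$f_1'=f_1\frac{q-p}{q-p'}.$$
Hence this face compresses to the triangle with vertices $(p',0)$, $(q,0)$, $(p,f_1')$.

The other slices $y_2=\text{const}$ are homothetic to this face, with centre $(c_2,0,f_2)$. This centre lies in the plane $y_1=0$, so the homotheties commute with the compression. We conclude by parts 1 and 3 of Proposition 2.1. ∎

## 3. The main result

We begin with eleven points.

**Proposition 3.1.** *For every real number $0<b<1$ and every $r$,*
$$2\,\varepsilon(\mathbb P^3;r)\ \ge\ \varepsilon\big(T(-b,\,8-b;\ 0,1;\ 0,1);r\big).$$

*Proof.* **Step 1 (the valuation).** Let
$$Q_1=X_0X_3-X_1^2-X_2^2,\qquad Q_2=X_1X_2-X_3^2,\qquad C=\{Q_1=Q_2=0\}.$$
The curve $C$ has no component in the plane $X_0=0$. In the chart $X_0=1$ it is isomorphic to the lemniscate
$$X_1X_2=(X_1^2+X_2^2)^2.$$
Thus $C$ is an integral quartic with a node at the origin.

Choose formal parameters $x,y,z$ at the origin with $z=Q_1$ and $Q_2\equiv xy \pmod z$. Put $a=8-b$. We order the monomials $x^iy^jz^c$ first by $c$, then by the weight $i/a+j/b$, and then by $j$. Let $\nu$ assign to a function the exponent of its least monomial.

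The values of $Q_1$, of $Q_2$ and of a general linear form through the origin are $(0,0,1)$, $(1,1,0)$ and $(1,0,0)$. Hence the value group is $\mathbb Z^3$.

**Step 2 (the body).** Let $F\ne0$ be a form of degree $2k$. Write $F=Q_1^cF'$ with $Q_1\nmid F'$. On the smooth quadric $Q_1=0$, write $F'=Q_2^eG$, where $G$ does not vanish identically on $C$. Then $G$ is a section of $\mathcal O(2l)$ with $l=k-c-e\ge0$.

Let $i$ and $j$ be the orders of $G$ on the branches $y=0$ and $x=0$ of $C$. Then
$$i+j\le 8l=(a+b)l.$$
The monomials $x^i$ and $y^j$ both occur in $G$, so its least monomial has weight at most $\min(i/a,j/b)\le l$. Since
$$\nu(F)=(0,0,c)+(e,e,0)+\nu(G),$$
the point $\nu(F)/k$ lies in the pyramid
$$P=\operatorname{conv}\{(0,0,0),\ (a,0,0),\ (1,1,0),\ (0,b,0),\ (0,0,1)\}.$$

As $1/a+1/b>1$, the base of $P$ is a convex quadrilateral of area $(a+b)/2=4$. So $P$ has volume $8/6$, which is also the volume of $\Delta_\nu(\mathcal O(2))$. Therefore $\Delta_\nu(\mathcal O(2))=P$.

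**Step 3 (compression).** Pass to the lattice coordinates $(t,y_1,y_2)=(i-j,\,j,\,c)$. The base of $P$ projects onto $-b\le t\le a$. The length of its chords parallel to the $y_1$-axis is $0$ at both ends, is $1$ at $t=0$, and is linear on either side of $t=0$. Hence the compression of $P$ along this axis is $T(-b,a;0,1;0,1)$. Proposition 2.1 now gives the claim. ∎

**Theorem 3.2.** *We have $\varepsilon(\mathbb P^3;11)\ge\sqrt6-2$.*

*Proof.* Start with the tetrahedron of Proposition 3.1 and put $v=9-b$. Apply Lemma 2.2 to the third vertex with $k=1$. This gives
$$T\Big(-1,\ 8-b;\ -b,\ \frac8v;\ 0,\ 1\Big).$$
Next apply it to the fourth vertex with $k=2$. This gives
$$T\Big(-2,\ 8-b;\ -b,\ \frac8v;\ -1,\ \frac v{v+1}\Big).$$
A final compression along the $t$-axis yields
$$2\,\varepsilon(\mathbb P^3;r)\ \ge\ \varepsilon\Big(\Delta\Big(v+1,\ \frac8v,\ \frac v{v+1}\Big);r\Big). \tag{2}$$

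We choose $b=5-2\sqrt6$, so that $v=4+2\sqrt6$ and $v^2=8v+8$. The two short edges in (2) then have the same length
$$w=2\sqrt6-4.$$
The inequality $v+1\ge11w$ is equivalent to $49\ge20\sqrt6$, that is, to $2401\ge2400$. So the simplex in (2) contains $\Delta(11w,w,w)$. Parts 1 and 4 of Proposition 2.1 give $2\,\varepsilon(\mathbb P^3;11)\ge w$. ∎

We turn to ten points.

**Theorem 3.3.** *We have $\widehat\alpha(\mathbb P^3;10)\ge15/7$.*

*Proof.* Since we may square a form, it suffices to consider even degrees. Assume that ten very general points admit a nonzero form of degree $2k$ with multiplicity at least $m$ at each of them. By semicontinuity, so do any ten distinct points. We must show that $15m\le14k$. We may assume $m\le k$, since otherwise the hypothesis also holds with $m=k$, which the argument will exclude.

**Step 1 (specialization).** Let $C=\{Q_1=Q_2=0\}$ now be a smooth intersection of two quadrics. It is an elliptic curve, and $A=\mathcal O_C(2)$ has degree $8$. The normal bundle of $C$ is $A\oplus A$.

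Choose distinct points $x_1,\dots,x_{10}\in C$ and general normal vectors $n_i$ at $x_i$. Let $P_i(s)$ be arcs in $\mathbb P^3$ with $P_i(0)=x_i$ and normal velocity $n_i$. There is a nonzero form $F_s$ of degree $2k$, with coefficients in $\mathbb C[[s]]$, vanishing to order at least $m$ along these arcs.

Take the leading form of $F_s$ with respect to the ideal $(\mathcal I_C,s)$ and set $s=1$. Equivalently, restrict the strict transform of $\{F_s=0\}$ to the special fibre of the deformation to the normal cone of $C$. We obtain a nonzero element
$$G\in\bigoplus_{j\ge0}H^0(C,A^{k-j})\otimes\operatorname{Sym}^j\mathbb C^2 .$$
It defines a divisor on the normal bundle with multiplicity at least $m$ at each $n_i$, because multiplicity cannot drop under specialization. The summands with $j>k$ vanish, so
$$G\in H^0\big(C,\operatorname{Sym}^k(A\oplus\mathcal O_C^2)\big).$$

**Step 2 (elementary transformation).** Sections of $A\oplus\mathcal O_C^2$ are fibrewise affine functions on the normal bundle with values in $A$. Define $V$ by the exact sequence
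$$0\to V\to A\oplus\mathcal O_C^2\to\bigoplus_{i=1}^{10}A|_{x_i}\to0, \tag{3}$$
in which the surjection is evaluation at the vectors $n_i$. Then $V$ has rank $3$ and degree $-2$.

Near $x_i$, let $u$ be a local parameter on $C$. Choose a frame $e_0,e_1,e_2$ of $A\oplus\mathcal O_C^2$ such that $e_0$ generates $A$ and $e_1,e_2$ vanish at $n_i$. Then $ue_0,e_1,e_2$ is a frame of $V$.

By Step 1, every monomial $u^h e_0^{k-j_1-j_2}e_1^{j_1}e_2^{j_2}$ of $G$ satisfies $h+j_1+j_2\ge m$. After multiplication by $u^{k-m}$, such a monomial belongs to $\operatorname{Sym}^kV$. Thus $G$ is a nonzero section of
$$\operatorname{Sym}^kV\otimes\mathcal O_C\big((k-m)(x_1+\dots+x_{10})\big). \tag{4}$$

**Step 3 (slopes).** By Lemma 5.1 below, $V$ is stable. Symmetric powers of a semistable bundle are semistable in characteristic zero [Laz04, §6.4]. So the bundle (4) is semistable. As it has a nonzero section, its slope is non-negative:
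$$-\tfrac23k+10(k-m)\ge0.$$
This is the inequality $15m\le14k$. ∎

*Proof of Theorem 1.4.* The first two bounds are Theorems 3.3 and 3.2. The third follows from (1), since $11(\sqrt6-2)^2=110-44\sqrt6$. ∎

## 4. Applications

### 4.1. Discussion on the accuracy

For comparison, distributing eleven points on three planes as $6+4+1$ in [DSS18, Theorem 4.1] gives $\widehat\alpha(\mathbb P^3;11)\ge25/12\simeq2.0833$. The intervals left by Theorem 1.4 are the following.

| invariant | lower bound | upper bound (conjectured value) |
|---|---|---|
| $\widehat\alpha(\mathbb P^3;10)$ | $15/7\simeq2.1429$ | $\sqrt[3]{10}\simeq2.1544$ |
| $\widehat\alpha(\mathbb P^3;11)$ | $110-44\sqrt6\simeq2.2225$ | $\sqrt[3]{11}\simeq2.2240$ |
| $\varepsilon(\mathbb P^3;11)$ | $\sqrt6-2\simeq0.44949$ | $1/\sqrt[3]{11}\simeq0.44964$ |

To obtain the conjecture for eleven points from (2), the simplex would have to be exactly of the form $\Delta(11w,w,w)$. This imposes two conditions on the single parameter $b$. Our choice satisfies one of them and leaves the ratio $(v+1)/w\simeq11.011$ in place of $11$.

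### 4.2. Towards Iarrobino's Conjecture

**Corollary 4.1.** *If a surface of degree $d$ has multiplicity at least $m$ at eleven very general points of $\mathbb P^3$, and $1\le m\le66$, then $d>m\sqrt[3]{11}$.*

*Proof.* Otherwise Theorem 1.4 gives
$$\frac{20}9<110-44\sqrt6\le\frac dm\le\sqrt[3]{11}<\frac{129}{58}.$$
The integers $9d-20m$ and $129m-58d$ are then positive. Hence
$$m=58(9d-20m)+9(129m-58d)\ge67,$$
a contradiction. ∎

## 5. Auxiliary results

**Lemma 5.1.** *For general normal vectors $n_1,\dots,n_{10}$, the bundle $V$ defined by (3) is stable.*

*Proof.* Put $M=A(-x_1-\dots-x_{10})$, a line bundle of degree $-2$. Projection to $\mathcal O_C^2$ gives an extension
$$0\to M\to V\to\mathcal O_C^2\to0. \tag{5}$$
Up to sign, its connecting map is the composition
$$\delta:\ \mathbb C^2\longrightarrow\bigoplus_iA|_{x_i}\longrightarrow H^1(C,M).$$
The first arrow is given by the $n_i$, so it is a general linear map. The second is surjective because $H^1(C,A)=0$. Since $h^1(C,M)=2$, the map $\delta$ is an isomorphism. In particular $H^0(C,V)=0$.

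The slope of $V$ is $-2/3$. So it suffices to exclude line subbundles of degree at least $0$ and line quotients of degree at most $-1$.

A line subbundle of non-negative degree is not contained in $M$. It therefore maps non-trivially to $\mathcal O_C^2$, and so it is trivial. This contradicts $H^0(C,V)=0$.

Suppose that $V\to B$ is a line quotient with $\deg B<0$. It does not factor through $\mathcal O_C^2$, so its restriction $\varphi:M\to B$ is nonzero. Hence $H^1(\varphi)$ maps onto $H^1(C,B)\ne0$. On the other hand, $\varphi$ extends to $V$, so the push-out of (5) along $\varphi$ splits. This means that $H^1(\varphi)\circ\delta=0$, which is impossible since $\delta$ is surjective. ∎
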